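# Compactness and existence for the σ_k-Yamabe problem on real-analytic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $k\ge3$ the $\sigma_k$-Yamabe equation has no variational structure, and on general manifolds its solutions have been obtained only through compactness. For smooth metrics compactness fails beyond a critical dimension, which equals $2k+7$ for large $k$. We prove that for real-analytic metrics, in every dimension, the solutions of bounded volume form a compact set unless the manifold is the conformal sphere. We deduce that the problem is solvable for every admissible real-analytic metric when $n\le 2k+15$, with no condition on the Weyl tensor.

## 1. Introduction

The Liouville theorems of Caffarelli–Gidas–Spruck [CGS] and Li–Li [LL2], put in optimal form by Chu–Li–Li [CLL], identify the bubbles of conformally invariant elliptic equations. Their main purpose is the existence problem on closed manifolds [CLL, Question 1.1]. Its central case is the following.

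Let $(M^n,g)$ be closed and connected, with Schouten tensor $A_g$, and let $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$. The metric $g$ is *$k$-admissible* if $\lambda(A_g)\in\Gamma_k$. For $\hat g=w^{-2}g$ write $\hat A=\hat g^{-1}A_{\hat g}$. The $\sigma_k$-Yamabe problem of Viaclovsky [V1] asks for a solution of
$$\sigma_k(\hat A)=\kappa:=\sigma_k(\tfrac12 I),\qquad \lambda(\hat A)\in\Gamma_k. \tag{1.1}$$

It is solved for $k=2$ [CGY, STW], for $k\ge n/2$ [GV, TW3, LN1], and for locally conformally flat metrics [GW2, LL1]. In the remaining range $3\le k<n/2$ the equation is not variational [BG]. There the best results are due to Chen–Gao–Wu and Li–Nguyen; the case $k=2$ of Theorem A is due to [DLWY, DLW].

**Theorem A** ([CGW1, CGW2]). *There is an explicit $N(k)\ge\max\{26,2k+7\}$ with the following properties. If $n\le N(k)$ and $g$ is smooth, $k$-admissible and not conformal to the round sphere, then the solution set of (1.1) is nonempty and compact. For every $n>N(k)$ there is such a metric on $\mathbb S^n$ whose solution set is not compact.*

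**Theorem B** ([LN2]). *If $n\ge 8$ and the Weyl tensor of a $k$-admissible metric satisfies $|W|+|\nabla W|>0$, then the solution set of (1.1) is nonempty and compact.*

### 1.1. Main results

**Theorem 1.1.** *Let $3\le k\le n$. Let $(M^n,g)$ be real-analytic, $k$-admissible, and not conformally diffeomorphic to the round sphere. Then for every $V_0$, the solutions of (1.1) with $\operatorname{Vol}(\hat g)\le V_0$ form a compact set in $C^\infty$.*

**Theorem 1.2.** *Let $3\le k\le n\le 2k+15$. Then (1.1) has a solution on every closed, real-analytic, $k$-admissible $(M^n,g)$.*

**Remark 1.1.** The blow-up examples of Theorem A consist of two bubbles. So for $n>N(k)$, analyticity cannot be replaced by smoothness in Theorem 1.1. Theorem 1.2 goes beyond Theorem A for every $k\ge10$. For $k\ge 28$ one has $N(k)=2k+7$.

Both theorems come from a result on the subcritical equations
$$\sigma_k(\hat A)=\kappa\,\frac{w}{w+\theta},\qquad \lambda(\hat A)\in\Gamma_k,\qquad 0\le\theta\le1. \tag{1.2}$$

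**Theorem 1.3.** *Let $g$ be as in Theorem 1.1, with $k\ge 3$ and $n\ge\max\{27,2k+8\}$. Let $w_i$ solve (1.2) with $\theta_i\to0$ and with bounded volume. Then a subsequence converges smoothly to a solution of (1.1).*

**Remark 1.2.** Equation (1.2) is solvable for every $\theta>0$. Thus for analytic metrics, in all dimensions, existence is reduced to a volume bound along one sequence of subcritical solutions. We obtain this bound only for $n\le 2k+15$. Existence in higher dimensions is not settled here.

### 1.2. Ideas of the proofs

A blow-up sequence of bounded volume is a finite tree of spheres joined by necks. Clusters, towers and a nonzero weak limit are all allowed. Dilating one bubble gives a Pohozaev form that is indefinite when $n>N(k)$.

We instead move all the bubbles at once. Resolution of singularities gives a direction in which the Weyl polynomial at each bubble is multiplied by a positive factor while no neck gets longer. In that direction all main terms of an integral identity for the Newton tensor have the same sign.

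The motion translates a bubble by much more than its own size, so the non-variational terms must be controlled very precisely. Their quadratic part is the divergence of the Bach tensor. The rest is small because $k\ge3$. The necks are treated with Hessian measures.

For Theorem 1.2 we show that towers do not occur when $n\le2k+15$. If (1.1) has no solution, the number of bubbles is then locally constant among solutions of (1.2) with small $\theta$, and the degree selects a sequence of bounded volume.

Several ingredients have earlier sources.

- Newton tensor identities go back to Viaclovsky [V1, V2] and Han [H].
- Step 1 of Proposition 6.1, and the use of the positive mass theorem through spherical means, follow [CGW1].
- The special role of the jets of degree two and three appears in [LN2].
- Monomialization underlies Łojasiewicz's inequality; see [BM, F].
- Łojasiewicz-type arguments near bubbles appear in [MRS, JXZ], and path selection on Ricci-flat trees appears in [O].

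### 1.3. Organization of the paper

Section 2 contains preliminaries. The tree is built in §3, and the estimates on it are proved in §4. Theorems 1.1 and 1.3 are proved in §5, and Theorem 1.2 in §6.

## 2. Preliminaries

By Theorem A we may assume from now on that $k\ge3$, $n\ge27$ and $\beta:=n-2k\ge8$. Put
$$\gamma=\beta/k,\qquad m=\lfloor\beta/2\rfloor,\qquad \bar m=\beta/2+1/4,\qquad E=\hat A-\tfrac12I.$$
We pass to subsequences freely and usually omit the index $i$. Constants in $\lesssim$ and $\approx$ do not depend on $i$, and $a\ll b$ means $a/b\to0$. Norms $C^l$ on a small ball are taken after rescaling it to unit size.

### 2.1. Local estimates

For solutions of (1.2), the estimates of [GW1, LL1], in the form given in [C, Theorem 1], read
$$r\le C_0w\ \text{ on }B(x,r)\ \Longrightarrow\ r|\nabla\log w|+r^2|\nabla^2\log w|\le C\ \text{ on }B(x,r/2). \tag{2.1}$$
Evaluating (1.2) at a minimum point gives $\min w\le C$. Hence, by Evans–Krylov, a positive lower bound for $w$ gives bounds of every order.

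**Lemma 2.1.** *Let $w_i$ solve (1.2) with $\theta_i\to0$. Then $\vartheta:=\theta/\min w\to0$.*

*Suppose that $w(x)\to0$ and that $w\ge w(x)/2$ on $B(x,Rw(x))$ with $R\to\infty$. Then there is a critical point $\xi$ of $w$ within distance $O(w(x))$ of $x$ such that, with $\varepsilon=2w(\xi)$,*
$$\varepsilon^{-1}w(\exp_\xi\varepsilon y)\to\tfrac12(1+|y|^2)\quad\text{in }C^\infty_{loc}(\mathbb R^n).$$

We call such a sequence $(\xi,\varepsilon)$ a *leaf*.

*Proof.* In the moving sphere proof of [CLL, Theorem 1.1], the right-hand side is used only through its monotonicity in the conformal factor. That proof therefore shows that an entire admissible solution of $\sigma_k(\hat A)=K(w)$, with $K$ smooth, positive and nondecreasing, is a round metric. In particular there is none if $K$ is strictly increasing.

If $\vartheta\to c\in(0,\infty]$, rescaling at the minimum gives such a solution with $K=\kappa(1+c)w/(w+c)$ or $K=\kappa w$. This is impossible. The second assertion follows from (2.1) and the case $K=\kappa$. ∎

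### 2.2. Conformal normal charts

Truncating the construction of Lee and Parker [LP] gives charts $\Phi_\xi$ centred at $\xi$, of uniform size, in which
$$g=e^{2f}e^{h},\qquad \operatorname{tr}h=0,\qquad f,h=O(|x|^2),\qquad hx=O(|x|^{n+1}).$$
In analytic coordinates on $M$, the map $\Phi_\xi$ is a polynomial whose coefficients are analytic in $\xi$. In a chart we absorb $e^f$ into $w$, so that $\hat g=w^{-2}e^h$.

Let $H_d(\xi)$, $2\le d\le n$, be the Taylor terms of $h$. They are trace-free and satisfy $H_dx=0$.

The linearized Weyl operator is injective on such polynomials (compare [B]). Indeed, if it kills $H_d$, then $H_d=\partial_iY_j+\partial_jY_i-a\delta_{ij}$ with $a=\frac2n\operatorname{div}Y$. The condition $H_dx=0$ becomes $d\,Y+\nabla(x\cdot Y)=ax$. Its radial component and its divergence give
$$\Delta(|x|^2a)=(2d+2)(n+d-nd/2)\,a.$$
The factor on the right is at most $4d+4$. The eigenvalues of $a\mapsto\Delta(|x|^2a)$ in degree $d$ are at least $2n+4d$. So $a=0$ and $Y=0$.

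It follows that
$$\omega(\xi,r):=r^{\bar m}+\sum_{d=2}^m\|H_d(\xi)\|r^d\ \approx\ r^{\bar m}+\sum_{l=0}^{m-2}|\nabla^lW(\xi)|r^{l+2}.$$
Thus $\|h\|_{C^l(B_r)}\lesssim\omega(\xi,r)$, and $\omega(\xi,r)\approx\omega(\xi',r)$ when $d(\xi,\xi')\lesssim r$. For such points the transition between the two charts has conformal distortion $O(\omega)$. By the stability of Liouville's theorem on conformal maps, it differs from a Möbius map by $O(\omega)$ at scale $r$.

### 2.3. An integral identity

Let $T_j$ be the Newton transformations, with eigenvalues $\sigma_j(\lambda|i)$. Put
$$T=T_k(\hat A)=\sum_{j=0}^kc_jT_j(E),\qquad c_j>0.$$
Then $\operatorname{tr}T=(n-k)\sigma_k$. We write $\mathring T$ for the trace-free part. If $\mathcal C$ and $B$ are the Cotton and Bach tensors of $\hat g$, then
$$\operatorname{div}T_1(E)=0,\qquad \operatorname{div}T_2(E)=-\frac{\operatorname{div}B}{n-4},\qquad|\operatorname{div}T_j(E)|\lesssim|\mathcal C|\,|\Lambda^{j-1}E|. \tag{2.2}$$
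Here $\Lambda^jE$ denotes the $j\times j$ minors. The middle formula is the standard divergence formula for $B$, whose leading part is $\Delta A_{ij}-\nabla^l\nabla_iA_{lj}$.

For a vector field $X$, let $S(X)$ be the trace-free part of $\frac12g^{-1}\mathcal L_Xg$. It is conformally invariant. Integration by parts gives
$$\int\big(\langle T,S(X)\rangle+\operatorname{div}T(X)\big)\,d\hat V=-\frac{n-k}n\int(\sigma_k-\kappa)\operatorname{div}_{\hat g}X\,d\hat V. \tag{2.3}$$
For a solution of (1.2), the right side equals
$$\frac{n-k}{n}\int G(w)\operatorname{div}_gX\,dV_g,\qquad G(w)=\int_w^\infty\frac{\kappa\theta\,t^{-n}\,dt}{(t+\theta)^2}\approx\theta w^{-n-1}. \tag{2.4}$$

### 2.4. A positive quadratic form

Let $g_0=q^{-2}|dy|^2$ be a unit round metric. Regard $H=\sum_{d=2}^mH_d$ as a field of endomorphisms on $\mathbb S^n$. It lies in $W^{2,2}$ because $m+2<n/2$. With $H^{TT}$ its transverse trace-free part, put
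$$E[H]=\tfrac1{2(n-2)}(\nabla^*\nabla+2)H^{TT},\qquad B[H]=-(\nabla^*\nabla+n)E[H],$$
$$Q(H,H')=\int_{\mathbb S^n}\big\langle c_1E[H]-\tfrac{c_2}{n-4}B[H],\,H'\big\rangle.$$
The tensor $B[H]$ is the linearized Bach tensor.

**Lemma 2.2.** *The form $Q$ is positive definite.*

*Let $F$ be finite and let $\varphi$ be smooth off $F$. Suppose that the variation $E'$ of $E$ in the direction $H+2\varphi I$ is trace-free and $O(\operatorname{dist}(\cdot,F)^{-n/2})$. Then $E'=E[H]$.*

*Proof.* We have $Q(H,H)\ge c\|H^{TT}\|_{L^2}^2$. If $H^{TT}=0$, the linearized Weyl tensor of $H$ vanishes, and so $H=0$.

Split $H$ into $H^{TT}$, a Lie derivative and a pure trace. Then $E'-E[H]=-(\nabla^2\varphi'+\varphi'g_0)$ for some $\varphi'$, and $(\Delta+n)\varphi'=0$ off $F$. The growth bound makes the singularities removable. So $\varphi'$ is a first spherical harmonic, and the difference vanishes. ∎

### 2.5. Spherical means and rigidity

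Let $w\in C^{1,1}$ satisfy $\lambda(\hat A)\in\overline\Gamma_k$ on an annulus in a chart. Put $v=\log w$. Let $U$ be $A_{\hat g}$ written in an orthonormal frame of $e^h$, and let
$$U_0=\partial^2v+\partial v\otimes\partial v-\tfrac12|\partial v|^2I.$$
Bars denote means over $|x|=r=e^t$. Put $p=2-d\bar v/dt$ and $J=r^2\,\overline{\operatorname{tr}U}\ge0$. We claim that
$$p'\le\gamma p(1-\tfrac p2)+e,\qquad p'\le(n-2)p(1-\tfrac p2)-J+e. \tag{2.5}$$
Here $e$ is $Cr^2$ times the norm of the $O(n)$-average of $U-U_0$, and
$$e\lesssim\omega(\xi,r)(1+p^2+|p'|).$$

Indeed, the average of $U$ lies in the convex cone $\overline\Gamma_k$. So its radial and tangential eigenvalues satisfy $\lambda_r+(1+\gamma)\lambda_t\ge0$. In this combination, and in the trace, the gradient terms of $U_0$ form a negative quadratic form. Jensen's inequality then gives (2.5). Finally, $|U|\le\operatorname{tr}U$ gives $|\partial^2v|+|\partial v|^2\lesssim\Delta v+Cr^{-2}$, which bounds $e$.

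We use the positive mass theorem [SY, BW] in the following form [LP]. Suppose that a closed manifold has positive scalar curvature and that $h=O(|x|^{n-2})$ at a point. Then the Green function of the conformal Laplacian with pole there is
$$\mathcal G=|x|^{2-n}+A+b(x/|x|)+o(1),\qquad \bar b=0,$$
and $A>0$ unless the manifold is the conformal sphere.

**Lemma 2.3.** *Let $N$ be $(M,g)$ or the round sphere, and let $F\subset N$ be finite. Let $w>0$ on $N\setminus F$ satisfy $\lambda(\hat A)\in\overline\Gamma_k$, together with the conclusion of (2.1) for $r\approx\operatorname{dist}(\cdot,F)$. Suppose that in the chart at some point of $F$,*
$$w=a|x|^2(1+o(|x|^\gamma)),\qquad h=o(|x|^\gamma).$$
*Then $N$ is the conformal sphere and $w^{-2}g$ is flat.*

*Proof.* Take $a=1$. Let $d$ be the smaller of $n-2$ and the vanishing order of $h$, so that $d>\gamma$.

The rescalings of $w$ converge to $|x|^2$ in $C^1$. Since $|U|\le\operatorname{tr}U$ and $\operatorname{tr}U\to0$ weakly, they also converge in $W^{2,1}$. Up to $o(r^{d-2})$ in mean, $U-U_0$ is therefore an $O(n)$-equivariant linear function of $H_d$. The $O(n)$-average of $H_d$ is zero. Hence $\int_t^{t+1}e=o(r^d)$.

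Also $\int_t^{t+1}p=o(r^\gamma)$. Integrating the first inequality of (2.5) from $-\infty$ gives $p\le o(r^d)$.

Suppose that $d<n-2$. Integrating the second inequality of (2.5) inward gives $p\ge-o(r^d)$, and then $\int_t^{t+1}J=o(r^d)$.

Pass to $y=x/|x|^2$. Up to a conformal factor tending to $1$ in $C^1$, the metric is $|dy|^2+H^*+O(|y|^{-d-1})$, with $H^*$ homogeneous of degree $-d$. Its Schouten tensor is $o(|y|^{-d-2})$ in mean. Taking the curl and rescaling shows that the linearized Cotton tensor of $H^*$ vanishes.

By the Bianchi identity, the linearized Weyl tensor of $H^*$ is then a closed and coclosed two-form, of degree $-d-2\ge1-n$. It remains closed and coclosed across the origin: the only possible defects are multiples of a Dirac mass, and these are excluded because the exterior derivative and the codifferential square to zero. So it is harmonic on $\mathbb R^n$ and decays, and hence it vanishes. This gives $H_d=0$, a contradiction.

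Therefore $d=n-2$ and $\bar v\ge2\log r-o(r^{n-2})$. The function $w^{-(n-2)/2}$ is a positive supersolution of the conformal Laplacian, so it is at least $\mathcal G$. Thus $A\le0$, and $N$ is the conformal sphere.

On the sphere we may take $h=0$. Then $p\le0$, so $\bar v\ge2\log r$, while $w\le|x|^2$. The strong maximum principle gives $w=|x|^2$. ∎

## 3. The bubble tree

In §§3–5, $w_i$ is as in Theorem 1.3, and we suppose for contradiction that $\min w_i\to0$.

Given leaves $(\xi_j,\varepsilon_j)$ and a small fixed $r_0$, put
$$s(x)=\min\Big\{r_0,\ \min_j\big(d(x,\xi_j)+\varepsilon_j\big)\Big\},\qquad z=s/w.$$
Start with the leaf at the minimum of $w$. If $z$ is unbounded, point selection and Lemma 2.1 give a new leaf. Its distance from each earlier leaf is much larger than both scales. The volume bound stops this process, so we may assume $z\lesssim1$.

The *cell* at $x$ is $B(x,s(x)/4)$. Estimate (2.1) holds on it, and its $\hat g$-diameter is about $z$. Put $\omega=\omega(x,s(x))$. The conformal transformation laws give
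$$|\hat A|\lesssim z^{-2},\qquad|\mathcal C|_{\hat g}\lesssim\omega z^{-3},\qquad|B|_{\hat g}\lesssim\omega z^{-4}. \tag{3.1}$$
Sums over cells refer to a covering of bounded overlap.

A *location* is a sequence of points $x$. Rescale lengths by $s(x)$ and divide $w$ by $w(x)$. The limit is the *profile* of the location. It lives on $\mathbb R^n\cup\{\infty\}$ minus finitely many punctures, or on $M$ minus finitely many punctures if $s\approx1$.

A location is *thick* if $z\approx1$ and *thin* if $z\to0$. Thin profiles satisfy $\lambda(\hat A)\in\partial\Gamma_k$.

For each leaf $j$, mark the following radii around $\xi_j$:

- the scale $\varepsilon_j$;
- the distances $d(\xi_j,\xi_l)$;
- between these, the dyadic radii at which $z\ge c_0$, where $c_0$ is small.

The volume bound leaves boundedly many marks. Identify marked balls that have comparable radii and lie at comparable distance. The classes are the *nodes* $a=(x_a,r_a)$, where $x_a$ is one of the $\xi_j$. All radii comparable to $1$ form a single node, the *root*.

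Inclusion makes the nodes a finite tree. An edge $e$ joins a child $e_-$ to its parent $e_+$. Its *neck* is the annulus $r_{e_-}\ll|x-x_{e_-}|\ll r_{e_+}$.

The edges at a node correspond to the punctures of its profile. An edge *ascends* from the node if $z$ grows without bound at that puncture, and *descends* if $z$ decays there.

**Lemma 3.1.**

(a) *Along a neck, $\log z$ first decreases and then increases as a function of $\log|x-x_{e_-}|$; either part may be absent. Its slope tends to $\mp1$ away from the ends and from the turning point, which we call the waist. Consequently each dyadic range of $z$ contains boundedly many cells.*

(b) *All edges descend from a thick node. A thick node other than the root has a round profile; we call it a bubble.*

(c) *Some edge ascends from each thin node.*

*Proof.* (a) By [CLL, Theorem 1.3 and §3], a thin profile in a neck is radial, and $z^{\gamma/2}=ar^{\gamma/2}+br^{-\gamma/2}$ with $a,b\ge0$. So the slope is $\pm1$ or $\tanh(\gamma(t-t_0)/2)$. If $c_0$ is small, the slope of the spherical mean is close to one of these on long intervals. Once it is nonnegative, it soon exceeds $1/2$ and stays above $1/2$. The same holds in the reverse direction.

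(b) The first assertion follows from (a). Write the profile as $w^{-2}g_{\mathbb S^n}$. At distance $d$ from a puncture we have $w=d^{o(1)}$.

Apply (2.3) to $X=\nabla w$, cut off at distance $d$. Here $\operatorname{div}T=0$ and $S(\nabla w)=\mathring A/w$. The cutoff error is $O(d^{\beta-2-o(1)})$, which tends to $0$. Newton's inequality gives $\langle T,\mathring A\rangle\le0$, with equality only if $\mathring A=0$. So the profile is round.

(c) Otherwise $w=d^{o(1)}$ at every puncture. Let $\phi$ be smooth off the punctures and equal to $-\log d$ near them. Since $(-1,1,\dots,1)\in\Gamma_k$ and the background is admissible, $e^{2\eta\phi}$ times the background is admissible for small $\eta>0$.

The function $-\log w-\eta\phi$ attains its maximum away from the punctures. This contradicts $\lambda(\hat A)\in\partial\Gamma_k$ in the viscosity sense. ∎

## 4. Weighted estimates and neck fluxes

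### 4.1. The weight

Let $\mathcal Q=\operatorname{span}\{1,x_1,\dots,x_n,|x|^2\}$. Möbius changes of coordinates preserve this space of conformal factors. In the chart at $x$, put
$$\delta(x)=w(x)^{-1}\inf_{q\in\mathcal Q}\|w-q\|_{L^\infty(\text{cell at }x)}.$$

For $\mathfrak m>0$, define $\rho$ and $Z$ by $\mathfrak m=\rho^n=Z^\beta$. Set
$$\Theta_0(z)=\begin{cases}(Z/z)^\gamma,&z\le\rho,\\ z^2(\rho/z)^{n/2},&z\ge\rho,\end{cases}\qquad\Theta=\Theta_0(z)+L\min(z,1)^\alpha\,\mathbf 1_{\mathcal U}.$$
Note that $z^\beta\Theta_0^k=\mathfrak m$ for $z\le\rho$.

The last term in $\Theta$ accounts for a nonzero weak limit.

- If the root is thin, then $\mathcal U=\emptyset$. If it is thick, $\mathcal U$ is the region reached from the root by following the tree in directions of decreasing $z$. In that case $w\lesssim1$ by the minimum principle, so $s\lesssim z$.
- The constant $\alpha\in(\frac12,1)$ is chosen in §5.
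- The sequence $L\to\infty$ grows more slowly than every negative power of the following null sequences: $\vartheta$, the radii of the non-root nodes, the values of $z$ at thin nodes, and the minima of $z$ on the necks.

For a bubble $b$ put $\tau_b=\omega(x_b,r_b)$. **Define $\mathfrak m$** to be the least number such that
$$\delta\le\Theta\ \text{ on }M,\qquad\mathfrak m\ge\vartheta+\sum_b\tau_b^2,\qquad Z\ge z_{\rm root}\ \text{ if the root is thin}. \tag{4.1}$$
By Lemma 3.1(b), every fixed positive number satisfies (4.1) for large $i$. So $\mathfrak m\to0$.

By (4.1), every waist has $z\lesssim Z$. Every thin node with $z\gg Z$ has a flat profile in $\mathcal Q$, and hence exactly one ascending edge.

Fix a large $K$. Let $\Omega_b$ be the component of $\{z>KZ\}$ that contains the bubble $b$. The sets $\Omega_b$ and $\mathcal U$ are disjoint. By following ascending edges, we see that they contain every location with $z\gg Z$. We take $x_a=x_b$ for the ancestors $a$ of $b$ that lie in $\Omega_b$.

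We shall use the following *telescoping* argument. Consider overlapping cells at distance $r\approx s$ from the centre of a chart. Their approximating quadratics differ by some $A+B\cdot x+C|x|^2$, and
$$|A|+r|B|+r^2|C|\lesssim(\Theta+\omega)\,w.$$
These bounds can be summed along a path. In particular, suppose that the profiles along the path are constant, or multiples of $|x|^2$, and that $\sum\Theta\lesssim1$. Then $w$, respectively $w/|x|^2$, stays comparable to a constant.

**Lemma 4.1.** *For each bubble, $r_b\lesssim Z$. There is $c>0$ such that on $\Omega_b$,*
$$d(x,x_b)+s\lesssim r_b/z,\qquad\omega/s\lesssim(Z/z)^c(\Theta+z^2), \tag{4.2}$$
$$\omega\lesssim\omega(x_b,r_b/z)\lesssim\mathfrak m^{1/2}z^{-\bar m}. \tag{4.3}$$
*The last bound is $\lesssim z^{3/4}\Theta$ when $z\ge\rho$. On $\mathcal U$ we have $\omega/s\lesssim z^{1-\alpha}\Theta$.*

*Proof.* The path from $b$ to $x$ goes outward to some radius $R\gtrsim r_b$, and then inward. The function $z$ decreases along it. On the outward part, telescoping gives $z\approx r_b/r$. This proves the first bound in (4.2), and (4.3) follows. The outward part cannot reach the root with $z\gg Z$, so $r_b\lesssim Z$. The assertion for $z\ge\rho$ holds because $n/2-2-\bar m=k-9/4\ge3/4$.

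Next, $\omega/s$ is bounded by a sum of terms $a_d(r_b/z)^{d-1}$ with $d\in\{2,\dots,m,\bar m\}$. Their coefficients satisfy
$$a_d\lesssim\min(1,\rho^{n/2}r_b^{-d})\le\rho^{n(d-1)/2d}\,r_b^{1-d}.$$
At $z=Z$ each term is $O(1)$. At $z=\rho$ each term is $O(\rho^{(n/2-d)(1-1/d)})$. This exponent exceeds $2$: for $d\ge4$ it is at least $\frac{11}4\cdot\frac34$, and for $d=2,3$ we use $n\ge27$.

Each term is a decreasing power of $z$. Comparing it with $\Theta_0$ on $[Z,\rho]$, and with $z^2$ for $z\ge\rho$, gives (4.2). On $\mathcal U$ we simply have $\omega/s\lesssim s\lesssim z$. ∎

### 4.2. Estimates on a cell

Call a cell *round* if it lies in some $\Omega_b$ and $z\ge K\rho$. Call it *almost flat* if $\Theta$ is small and $z^2+\omega\lesssim\Theta$.

**Lemma 4.2.**

(a) *On a round cell, $\|w/q-1\|_{C^5}\lesssim\Theta$ for some unit round metric $q^{-2}|dx|^2$. Hence $|E|\lesssim(\rho/z)^{n/2}$.*

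(b) *On an almost flat cell there are Möbius coordinates $y$ of unit size in which*
$$\hat g=z^2e^{-2\Theta\psi}e^{\tilde h},\qquad\|\psi\|_{C^1}\lesssim1,\qquad\|\tilde h\|_{C^3}\lesssim\omega.$$
*Here $z$ and $\Theta$ are evaluated at the centre. Put $\epsilon=\Theta+\omega/\Theta$. Then $\tilde\psi=\psi+C\epsilon|y|^2$ is $k$-convex. For compactly supported $\Xi$,*
$$\int\langle T,\Xi\rangle\,d\hat V=z^\beta\Theta^k\Big(\int\langle T_k(D^2\tilde\psi),\Xi\rangle\,dy+O(\epsilon)\|\Xi\|_{C^1}\Big)=O(z^\beta\Theta^k)\|\Xi\|_{C^1}. \tag{4.4}$$
*Moreover, $\int|\Lambda^jE|\,d\hat V\lesssim z^n(\Theta/z^2)^j$ for $j\le k-1$.*

*Proof.* Let $q$ approximate $w$. Touch $w$ from above and from below by quadratic perturbations of $q$. The equation then shows that the curvature of $q^{-2}|dx|^2$ is $1+O((\Theta+\omega)/z^2+\vartheta)$. After a relative change of size $O(\Theta)$, we may take $q$ to be unit round in (a) and flat in (b).

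In (a), the function $(w/q-1)/z^2$ is small. It solves a smooth equation that is uniformly elliptic near zero, with small inhomogeneous term $O(\omega/z^2+\vartheta)$. Savin's small perturbation theorem [S] and the Schauder estimates give the claim.

In (b), choose coordinates in which $q$ is constant. Then $|\psi|\lesssim1$. For the gradient we adapt the argument of [T, CW].

Write the equation as $\sigma_k^{1/k}(U)=\zeta$, where $U$ is the Schouten tensor of $e^{-2\Theta\psi}e^{\tilde h}$ and $|\nabla\zeta|\lesssim\Theta$. Let $F^{ij}$ be the linearization, and let $\mathcal F=\sum F^{ii}\gtrsim1$. Maximize
$$\log\eta+\log|\nabla\psi|+\phi(\psi),\qquad\phi=-\tfrac13\log(C_0-\psi),$$
where $\eta$ is a cutoff and $C_0=1+\sup|\psi|$. At the maximum write $\nabla\psi=Pe_1$. Then
$$\psi_{1i}/P=-\eta_i/\eta-\phi'\psi_i.$$
If $\eta P$ is large, this gives $U_{11}<0$, and therefore $F^{11}\gtrsim\mathcal F$.

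The differentiated equation and $F^{ij}U_{ij}\ge0$ bound both $F^{ij}\psi_{1ij}/P$ and $F^{ij}\psi_{ij}$ below by $-C\mathcal F(1+\Theta P^2)$. The second derivative test gives
$$0\ge(\phi''-2\phi'^2)F^{11}P^2-C\mathcal F(\eta^{-2}+\Theta P^2).$$
Since $\phi''=3\phi'^2$ and $\Theta$ is small, we get $\eta P\lesssim1$.

By (2.1), $\Theta|D^2\psi|\lesssim1$. Hence $\hat A=z^{-2}e^{2\Theta\psi}\Theta N$, where $N\in\Gamma_k$ and $0\le D^2\tilde\psi-N\lesssim\epsilon I$.

For $j<k$, the $j\times j$ minors of a matrix in $\Gamma_k$ are $O(\sigma_j)$. Indeed, $\sigma_j\ge\lambda_1\cdots\lambda_j$ and $|\lambda_n|\lesssim\lambda_j$. Also $\int\sigma_j(D^2\tilde\psi)\lesssim1$ locally [TW1]. This gives the bound on minors and shows that
$$\|T_k(N)-T_k(D^2\tilde\psi)\|_{L^1}\lesssim\epsilon.$$

Finally, the entries of $T_k(D^2\tilde\psi)$ are sums of $k\times k$ minors. Each such minor satisfies
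$$k\det=\partial_j(\operatorname{cof}^{ij}\tilde\psi_i)=\partial_i\partial_j(\operatorname{cof}^{ij}\tilde\psi). \tag{4.5}$$
One integration by parts proves (4.4). ∎

### 4.3. Almost flat limits

We recall the facts about the Hessian measure $\mu_k$ of a $k$-convex function that we need.

- It is weakly continuous under $L^1_{loc}$ convergence [TW2].
- Continuous $k$-convex functions obey the comparison principle for $\mu_k$ [TW1].
- A locally bounded $k$-convex function has $\mu_k(B_r)\lesssim r^\beta$ [TW2].
- A $k$-convex function whose Hessian measure has bounded density is continuous [L].

Take an almost flat location with $\Theta\to0$. By Lemma 4.1, $\epsilon\to0$. The Möbius coordinates send the ascending puncture to infinity, and send the other punctures to finitely many points $y_l$. The functions $\psi$ converge locally uniformly away from these points.

Let $d=\min_l|y-y_l|$. On balls of radius comparable to $d$, the limit is within $Cd^{-\gamma}$ of $\mathcal Q$ in $C^1$. In $\mathcal U$ the bound is $C(d^{-\gamma}+d^\alpha)$.

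The limit is subharmonic and $\gamma<n-2$, so it is bounded above near the $y_l$. It therefore extends as a $k$-convex function on $\mathbb R^n$, and
$$\mu_k[\psi]=\kappa'\,dy+\sum_lm_l\delta_{y_l},\qquad m_l\ge0,$$
with $\kappa'$ constant.

Let $\chi$ have compact support and be locally constant near the $y_l$. Let $Y$ be a conformal Killing field. Then
$$\frac1{z^\beta\Theta^k}\int\mathring T(\nabla\chi,Y)\,d\hat V\longrightarrow-\frac{n-k}n\sum_l\chi(y_l)\,m_l\operatorname{div}Y(y_l). \tag{4.6}$$
Indeed, the second form of (4.5), applied along a segment of $k$-convex functions, shows that the integral in (4.4) is continuous under uniform convergence. So we may compute with mollifications of $\psi$. For these, $T_k(D^2\psi)$ is divergence-free and has trace $(n-k)\sigma_k$. Integration by parts and weak continuity give (4.6).

### 4.4. Fluxes

Call a location *low* if $z\lesssim\rho$ and $\Theta\approx\Theta_0$, and *high* otherwise. In sums over low cells we fix large constants in these two conditions.

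A low cell either is almost flat or has $z\lesssim Z$. By (4.4) and (3.1),
$$\Big|\int\langle T,\Xi\rangle\,d\hat V\Big|\lesssim\mathfrak m\|\Xi\|_{C^1}\quad\text{on low cells}. \tag{4.7}$$
We also have
$$\int_{\rm low}\sum_{j=2}^k|\operatorname{div}T_j(E)|\,\frac{d\hat V}w+\int_{\rm round}\sum_{j=3}^k|\operatorname{div}T_j(E)|\,\frac{d\hat V}w\lesssim\mathfrak m. \tag{4.8}$$
To see this, use (2.2), (3.1) and Lemma 4.2. One cell contributes

- $O(\mathfrak m s)$ if $z\lesssim Z$;
- $O(\mathfrak m\,\omega/(s\Theta))$ if it is low and almost flat;
- $O(\mathfrak m\,\omega/(sz^2))$ if it is round.

These contributions are summable by Lemmas 4.1 and 3.1(a). Since $|X|_{\hat g}=|X|_g/w$, the terms in (4.8) contribute $o(\mathfrak m)$ to (2.3) whenever $\sup|X|_g\to0$.

Let $e$ be an edge, and use the chart at $x_{e_-}$. Let $\chi_r$ be a radial cutoff between $r$ and $2r$. For a low radius $r\to0$ with $Kr_{e_-}\le r\le r_{e_+}/K$, put
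$$P_e=-\lim\frac1{\mathfrak m}\int\mathring T(\nabla\chi_r,x)\,d\hat V.$$
If there is no such radius, put $P_e=0$.

**Lemma 4.3.** *The number $P_e$ does not depend on $r$, and $P_e\ge0$. At a low location with $z\gg Z$ there is $c>0$ such that $P_e=cm_l$ for the edge at $y_l$, and $P_e=c\sum m_l$ for the ascending edge.*

*Proof.* The low radii form an interval. Apply (2.3) to $(\chi_r-\chi_{r'})x$. Since $S(x)=O(|x|^2)$, estimates (4.7), (4.8) and (2.4) show that the two fluxes differ by $o(\mathfrak m)$.

The last assertion is (4.6), applied to $\chi_r$ or to $1-\chi_r$.

By Lemma 3.1(a), we can choose a low radius with either $z\gg Z$ or $z\ll Z$. In the first case $P_e\ge0$ by the last assertion. In the second case $P_e=0$ by (3.1). ∎

### 4.5. The weight is attained

**Proposition 4.4.** *It is impossible that $\vartheta+\sum_b\tau_b^2=o(\mathfrak m)$ and $P_e=0$ for all $e$.*

*Proof.* Suppose that both hold. We first show that
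$$\delta=o(\Theta)\quad\text{at every location with }z\gg Z. \tag{4.9}$$

*Case 1: an almost flat location with $\Theta\to0$.* All the $m_l$ vanish. At a low location this is Lemma 4.3. At a high location in $\mathcal U$, the limit $\psi$ is bounded near the $y_l$, so it has no atoms. Thus $\psi$ is continuous.

Telescoping gives $q\in\mathcal Q$ with $\nabla(\psi-q)\to0$ at infinity. Compare $\psi$ with its translates, after subtracting affine functions. This shows that $\psi-q$ is translation invariant, so $\psi\in\mathcal Q$.

*Case 2: a location in $\Omega_b$ with $\rho\ll z\ll1$.* In flat Möbius coordinates, $(w/q-1)/\Theta$ converges smoothly to a harmonic function off the $y_l$. Its Hessian is $O(d^{-n/2})$, both near these points and at infinity. Since $n/2<n-2$, the Hessian vanishes.

*Case 3: a bubble.* The functions $(w/q-1)/\sqrt{\mathfrak m}$ converge smoothly off the punctures. Lemma 2.2 with $H=0$ shows that the limit is tangent to $\mathcal Q$.

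*Case 4: a location in $\mathcal U$ with $\Theta\not\to0$.* If $z\approx1$, then $\Theta\to\infty$. Otherwise, by the choice of $L$, the location lies inside a neck and away from its waist. Then $\delta\to0$.

This proves (4.9).

By the minimality of $\mathfrak m$, either $\delta\ge\Theta/2$ somewhere, or the root is thin and $z_{\rm root}\approx Z$. In both cases there is a location with $z\approx Z$ whose profile either lives on $M$ or is not flat. By Lemma 3.1 this profile has an ascending puncture. After an inversion if necessary, place that puncture at the origin.

Telescoping gives $z/Z\approx1/|x|$ near the origin. By (4.9), the profile has $\delta=o(|x|^\gamma)$ there. By (4.2), it also has $h=O(|x|^{1+\gamma})$. Telescoping once more gives $w=a|x|^2(1+o(|x|^\gamma))$. This contradicts Lemma 2.3. ∎

If $P_e>0$, then $\mathfrak m\lesssim(\min z)^\beta$ on that neck. So the proposition and the choice of $L$ give
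$$L=\mathfrak m^{-o(1)}. \tag{4.10}$$

## 5. Proofs of Theorems 1.1 and 1.3

### 5.1. A direction in the parameter space

Fix analytic coordinates near each limit point of the $\xi_j$. Regard the $\xi_j$ and the radii $r_a$ of the non-root nodes as independent variables. Consider the following analytic functions of these variables:

- the radii $r_a$;
- the components of $\xi_j-\xi_l$, for leaves with the same limit;
- the coefficients of $r_b^dH_d(x_b)$, for bubbles $b$ and $2\le d\le m$.

Discard those that vanish identically. We use resolution of singularities in the form [BM, Theorem 4.4 and Lemma 4.7], applied to these functions and their differences.

After passing to a subsequence, our parameters are $\pi(u_i)$, where $\pi$ is analytic and $u_i\to0$. Each function $f$ in the list satisfies
$$f\circ\pi=(\text{unit})\cdot u^{\mu(f)},$$
and the exponents $\mu(f)$ are totally ordered componentwise.

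Let $I$ be the set of $l$ such that $|u_l|\le\mathfrak m^c$ along the sequence for some $c>0$. Put
$$V=\pi_*\sum_{l\in I}u_l\partial_{u_l},\qquad\nu(f)=\sum_{l\in I}\mu_l(f),\qquad\nu_a=\nu(r_a),\qquad\nu_{\rm root}=0.$$
Then, for some $c_*>0$,
$$|V|\lesssim\mathfrak m^{c_*},\qquad Vf=(\nu(f)+o(1))f. \tag{5.1}$$

Suppose that $f/f'$ is bounded along the sequence. Then $\mu(f)\ge\mu(f')$, and either the exponents are equal or $f/f'\to0$. If moreover $|f/f'|\le\mathfrak m^c$, then $\nu(f)>\nu(f')$. This has three consequences.

1. We have $\nu_{e_-}\ge\nu_{e_+}$, with strict inequality if $r_{e_-}/r_{e_+}\le\mathfrak m^c$. Also $\nu_b>0$ for every bubble, since $r_b\lesssim Z$.
2. If $|\xi_j-\xi_l|\lesssim r_a$, then $V(\xi_j-\xi_l)=\nu_a(\xi_j-\xi_l)+o(r_a)$.
3. Let $H_b$ be the limit of $\mathfrak m^{-1/2}\sum_{d\le m}r_b^dH_d(x_b)$. The $V$-derivative of this sum, divided by $\mathfrak m^{1/2}$, tends to $\lambda_bH_b$ for some $\lambda_b>0$. Moreover, $H_b=0$ exactly when $\tau_b^2=o(\mathfrak m)$.

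We now fix $\alpha$. The number $\mathfrak m$ is nondecreasing in $\alpha$, and so are the limits of $\log|u_l|/\log\mathfrak m$. There are finitely many indices $l$, so $c_*$ stays bounded below along a sequence $\alpha\uparrow1$. Choose $\alpha$ with
$$1-\alpha<\beta c_*. \tag{5.2}$$

### 5.2. The vector field

For a non-root node $a$, define $X_a$ by
$$X_a(\Phi_{x_a}(x))=\frac d{dt}\Big|_{t=0}\Phi_{x_a+tVx_a}(e^{\nu_at}x).$$
In the fixed analytic coordinates,
$$X_a(y)=Vx_a+\nu_a(y-x_a)+R_a(y),\qquad R_a(x_a)=0,\qquad|DR_a|\lesssim|V|+|y-x_a|. \tag{5.3}$$
The higher derivatives of $R_a$ are bounded.

In the chart at $x_a$ we have $2S(X_a)=\dot h+O(|h||\dot h|)$, where $\dot h=Vh+\nu_a\,x\cdot\partial h$. Thus $S(X_a)=O(|x|^2)$. For a bubble, (5.1) and item 3 give more:
$$|S(X_b)|\lesssim\omega(x_b,r_b+|x|),\qquad2\mathfrak m^{-1/2}S(X_b)\to\lambda_bH_b\ \text{ at scale }r_b. \tag{5.4}$$

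Assign a field to each node as follows.

- High nodes in $\Omega_b$ receive $X_b$.
- The root and the high nodes in $\mathcal U$ receive $0$.
- Every other node $a$ receives $X_a$.

If an edge has no low radius, its two ends carry the same field. On every other edge, pass from the inner field to the outer one with a cutoff $\chi_{r_e}$. The low radius $r_e$ is specified in the next proof. This defines a field $X$ on $M$ with $\sup|X|_g\to0$.

Let $Y_e$ be the inner field minus the outer field.

**Lemma 5.1.** *For some $\ell_e\ge\nu_{e_-}-\nu_{e_+}$,*
$$\int\mathring T(\nabla\chi_{r_e},Y_e)\,d\hat V=-(\ell_eP_e+o(1))\,\mathfrak m.$$

*Proof.* The inner field is $X_c$, where $c$ is $e_-$ or a bubble below it with the same centre. So $\nu_c\ge\nu_{e_-}$. We work in the chart at $x_c$.

*Case 1: $e_+$ is low.* Take $r_e=r_{e_+}/K$. If $e_+$ is the root, let $r_e\to0$ slowly instead. By (5.3) and item 2,
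$$Y_e=(\nu_c-\nu_{e_+})x+o(r_e)\quad\text{in }C^1.$$
Now apply (4.7).

In the other two cases $e_+$ is high. We take $r_e$ at the outer end of the low interval, where $z\approx\rho$ in $\Omega_b$, or $\Theta_0\approx Lz^\alpha$ in $\mathcal U$. The profile there is constant.

Write the flat approximating quadratic as a multiple of $1+\mathbf t\cdot x+|\mathbf t|^2|x|^2/4$, where $|\mathbf t|r_e\to0$. In the corresponding coordinates $y$, a constant field $Y_0$ becomes the sum of three fields:

- the translation $Y_0/r_e$;
- a linear conformal field of divergence $-n\,\mathbf t\cdot Y_0$;
- a remainder of size $o(|\mathbf t||Y_0|)$.

The tensor $T_k(D^2\tilde\psi)$ has zero flux against a translation, as one sees by extending $\tilde\psi$ smoothly into the ball. The trace $\sigma_k$ is constant up to relative error $O(\vartheta)$. By (4.4) and (4.6),
$$\frac1{\mathfrak m}\int\mathring T(\nabla\chi_{r_e},Y_0)\,d\hat V=P_e\,\mathbf t\cdot Y_0+o(|\mathbf t||Y_0|)+O(\epsilon|Y_0|/r_e). \tag{5.5}$$

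*Case 2: $e_+$ is high and lies in $\Omega_b$.* Let $a$ be the smallest node that contains both $b$ and $c$. It is high, and $\nu_a\le\min(\nu_b,\nu_{e_+})$. By (5.3) and item 2,
$$Y_e=Y_0+(\nu_c-\nu_b)x+o(r_e),\qquad Y_0=(\nu_a-\nu_b)(x_c-x_b)+o(r_a).$$

Telescope from $a$ inward to $r_e$. This gives $r_e/r_a\approx\rho/z_a$. It also shows that $\mathbf t$ differs from the logarithmic gradient at $x_c$ of the profile of $a$ by
$$O(\rho^2/r_e)+o(1/r_a)=o(1/r_a).$$
If $a\ne b$, that profile is a multiple of $|x-x_b|^2$. If $a=b$, then $Y_0=o(r_a)$. In both cases
$$\mathbf t\cdot Y_0\to2(\nu_a-\nu_b).$$

At the cut, (4.3) gives
$$\omega\lesssim(r_e/r_a)^2\,\omega(x_b,r_a)\lesssim\rho^2(\rho/z_a)^{n/2}.$$
Hence $\epsilon r_a/r_e\lesssim\rho+(\rho/z_a)^{n/2-1}\to0$. By (5.5), the lemma holds with
$$\ell_e=(\nu_c-\nu_a)+(\nu_b-\nu_a).$$

*Case 3: $e_+$ is high and lies in $\mathcal U$.* Now $Y_e=Y_0+\nu_cx+o(r_e)$ with $|Y_0|\lesssim\mathfrak m^{c_*}$. Telescope inward from the radius where $Lz^\alpha\approx1$. Using (4.10) and $z\ge Z$, we obtain
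$$|\mathbf t|+\epsilon/r_e\lesssim L^Cz^{\alpha-1}\le\mathfrak m^{-(1-\alpha)/\beta-o(1)}.$$
By (5.2), the right side of (5.5) tends to zero. So $\ell_e=\nu_c$. ∎

### 5.3. Proof of Theorem 1.3

Insert $X$ into (2.3). The derivatives of the cutoffs are handled by Lemma 5.1. Three groups of terms remain.

*The terms $\langle T,S(X_a)\rangle$.* On low cells they sum to $o(\mathfrak m)$, by (4.7) and $S(X_a)=O(|x|^2)$. A round cell contributes $O(\mathfrak m z^2)$, by Lemma 4.2(a), (4.3) and (5.4). So only the bubbles contribute in the limit.

At a bubble $b$, the tensor $E/\sqrt{\mathfrak m}$ converges off the punctures. The limit is trace-free because $\vartheta\le\mathfrak m$. By Lemma 2.2 it equals $E[H_b]$. The contribution of $b$ is therefore
$$-\tfrac12\lambda_b\,\mathfrak m\int\langle c_1E[H_b],H_b\rangle+o(\mathfrak m).$$

*The term $\operatorname{div}T(X)$.* Let $\chi_b$ be a Lipschitz cutoff on $\Omega_b$ that falls from $1$ to $0$ at the level $z\approx Z^{1-1/n}$. By (4.2), $|X_b|\to0$ on its support. By (4.8) and (2.2), this term equals, up to $o(\mathfrak m)$,
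$$\sum_bc_2\int\chi_b\operatorname{div}T_2(E)(X_b)\,d\hat V=\frac{c_2}{n-4}\sum_b\int\big(\chi_b\langle B,S(X_b)\rangle+B(\nabla\chi_b,X_b)\big)\,d\hat V.$$
By (3.1), the cutoff term is $O(Z^{(n-4)(1-1/n)})=o(\mathfrak m)$. In the other term, a cell contributes $O(\mathfrak m z^{n-4-2\bar m})$, and $n-4-2\bar m\ge3/2$. So $b$ contributes
$$\tfrac12\lambda_b\,\mathfrak m\int\big\langle\tfrac{c_2}{n-4}B[H_b],H_b\big\rangle+o(\mathfrak m).$$

*The right side (2.4).* On the round cells, $\operatorname{div}_gX=n\nu_b+o(1)>0$. The smallest leaf contributes at least $c\vartheta$. Each low cell contributes $O(\vartheta L^Cz^{n-1})$. So the right side is at least $c\vartheta$.

Adding these terms gives
$$\sum_e\ell_eP_e+\frac12\sum_b\lambda_bQ(H_b,H_b)+c\lim\frac\vartheta{\mathfrak m}\le0.$$
Every term is nonnegative. Hence $\vartheta+\sum_b\tau_b^2=o(\mathfrak m)$. By item 1, also $P_e=0$ on every edge with $r_{e_-}/r_{e_+}\le\mathfrak m^c$ for some $c>0$.

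Suppose that some other edge has $P_e>0$. By Lemma 4.3 we can continue from it, in both directions, along edges of positive flux. In one direction we reach $z\approx Z$. In the other we reach the end of the low region, where $z\ge Z\mathfrak m^{-c}$ by (4.10).

The tree is finite, and the slope of $\log z$ is bounded. So one of these edges has $r_{e_-}/r_{e_+}\le\mathfrak m^{c'}$, a contradiction.

Thus all $P_e$ vanish, contrary to Proposition 4.4. Therefore $\min w_i$ is bounded below, and §2.1 gives smooth convergence. ∎

*Proof of Theorem 1.1.* If $n\le N(k)$, use Theorem A. Otherwise apply Theorem 1.3 with $\theta_i=0$. ∎

## 6. Proof of Theorem 1.2

### 6.1. Growth away from a leaf

This subsection uses neither analyticity nor a volume bound.

**Proposition 6.1.** *Let $(\xi,\varepsilon)$ be a leaf of a sequence of solutions of (1.2) with $\theta\to0$. Then, in the chart at $\xi$,*
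$$\overline{\log w}\,(r)\ge\log(r^2/\varepsilon)-C\qquad\text{for }\ \varepsilon\le r\le c\,\varepsilon^{1-8/\beta}.$$

*Proof.* Put
$$q=\frac{\varepsilon^2+|x|^2}{2\varepsilon},\qquad z=\frac\varepsilon{\varepsilon+|x|},\qquad\Psi=\frac{|x|^2-\varepsilon^2}{|x|^2+\varepsilon^2},\qquad\varphi=\log\frac wq.$$
Let $g_1=q^{-2}e^h$, let $J_1=\sigma_1(g_1^{-1}A_{g_1})$, and let $\mathcal K=\sigma_k(\hat A)/\kappa$. Put $\zeta=-2\varphi+\frac1k\log\mathcal K$.

The trace of the Schouten equation, written with respect to $g_1$, is
$$\Delta\varphi+n\varphi=\mathcal D+\tfrac n{2k}\log\mathcal K-(J_1-\tfrac n2), \tag{6.1}$$
where
$$\mathcal D=e^{-2\varphi}\big(\sigma_1(\hat A)-\tfrac n2\mathcal K^{1/k}\big)+\tfrac{n-2}2|\nabla\varphi|^2+\tfrac n2(e^\zeta-1-\zeta)\ge0.$$
Let $\chi$ be a radial cutoff at radius $r_0$. In this proof only, put
$$\tau=\varepsilon^2\|H_2\|+\varepsilon^3\|H_3\|+\varepsilon^4,\qquad\mathfrak m=\int\chi\mathcal D\,dV_{g_1}+\frac\theta\varepsilon+\tau^2.$$

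**Step 1: $\mathfrak m\lesssim\varepsilon^8$.** We first record three estimates.

- Positive scalar curvature bounds the mean of $|x|^2|\partial\varphi|^2$ on dyadic annuli. So the mean of $|\varphi|$ is $O(\log\frac1\varepsilon)$.
- The spherical means of $\partial_i\partial_jh_{ij}$ are $O(|x|^{n-1})$. So $\int_{B_r}\Psi(J_1-\frac n2)=O(\tau^2)$ for all $r$.
- We have $|\log\mathcal K|\lesssim(\theta/\varepsilon)z^2(1+\mathcal D)$.

Test (6.1) with $\chi\Psi$. The function $\Psi$ is a first spherical harmonic, and $hx=O(|x|^{n+1})$. Also $1/q=(1-\Psi)/\varepsilon$. We obtain, for some $c>0$,
$$\int\chi\Psi\mathcal D+(c+o(1))\frac\theta\varepsilon=\int\chi\Psi(J_1-\tfrac n2)+O(\varepsilon^{n-3})+o(\mathfrak m). \tag{6.2}$$
Together with the convergence at the leaf, this gives $\mathfrak m\to0$.

Suppose that $\mathfrak m\gg\varepsilon^8$. At scale $\varepsilon$, the tensors $h/\sqrt{\mathfrak m}$ converge to a polynomial $H=H^{(2)}+H^{(3)}$ with terms of degrees two and three.

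The function $\partial_i\partial_jH_{ij}$ is affine. It is orthogonal to affine functions on balls, because $Hx=0$ and $\operatorname{tr}H=0$. So it vanishes. It follows that $\varphi/\sqrt{\mathfrak m}$ converges locally smoothly to an $H^1$ solution of $\Delta\varphi+n\varphi=0$ on the sphere. This solution vanishes to first order at the origin, so it is zero.

Let $\mathcal D^{(2)}$, $J^{(2)}$ and $\mathcal K^{(2)}$ be the coefficients of $t^2$ in $\mathcal D$, $J_1$ and $\mathcal K$ for the metrics $q^{-2}e^{tH}$, with $\varphi=0$. By (6.1),
$$\mathcal D^{(2)}-J^{(2)}=-\tfrac n{2k}\mathcal K^{(2)}.$$
Take the coefficient of $t^2$ in (2.3) for these metrics, with $X=x$. The boundary terms at infinity vanish, and $\operatorname{div}_{g_0}x=-n\Psi$. Using (2.2) we get
$$(n-k)\kappa\int\Psi\mathcal K^{(2)}=-\tfrac12Q(H,x\cdot\partial H)=-Q(H^{(2)},H^{(2)})-\tfrac32Q(H^{(3)},H^{(3)}).$$
The cross terms vanish by the symmetry $x\mapsto-x$.

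Let $m_\infty\ge0$ be the mass of $\chi\mathcal D/\mathfrak m$ that escapes to infinity, where $\Psi=1$. Dividing (6.2) by $\mathfrak m$ gives, for some $c'>0$,
$$m_\infty+c'\big(2Q(H^{(2)},H^{(2)})+3Q(H^{(3)},H^{(3)})\big)+c\lim\frac\theta{\varepsilon\mathfrak m}=0.$$
Every term vanishes. Then $\mathfrak m=o(\mathfrak m)$, a contradiction.

**Step 2.** Put $\rho=\varepsilon^{8/n}$ and $Z=\varepsilon^{8/\beta}$. By Step 1, $\|h\|_{C^2(B_r)}\lesssim r^4$ for $r\ge\varepsilon$.

Test (6.1) with $\Psi$ on $B_r$, for $2\varepsilon\le r\le\varepsilon/\rho$. The resulting Wronskian of $\bar\varphi$ and $\Psi$ is $O(\varepsilon^8)$. So
$$\frac d{dt}\big(\bar\varphi/\Psi\big)=O(\varepsilon^8z^{2-n}),$$
up to an error from $hx$ whose mean over a unit interval of $t$ is $O(r^{n+1})$. Also $\bar\varphi=O(\varepsilon^4)$ at $r=2\varepsilon$.

Hence $\bar\varphi=O(\rho^2)$ on this range. Moreover, at some radius with $z\approx\rho$, the function $p$ of §2.5 satisfies $p\lesssim\rho^2$.

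Beyond that radius, (2.5) gives $p'\le\gamma p+Cr^4$ wherever $0\le p\le1$. The quotient $r^4/(Z/z)^\gamma$ is comparable to a power of $z$. It is bounded by a positive power of $\varepsilon$ at $z=\rho$, and it is $O(1)$ at $z=Z$. Integrating, we get $p\le C(Z/z)^\gamma$ for $z\ge KZ$.

So $\int p_+\,dt$ is bounded on this range, which proves the proposition. ∎

**Corollary 6.2.** *Let $\beta\le15$ and $\theta_i\to0$. Suppose that $r_i\lesssim1$ and $w_i\lesssim r_i$ on $B(x_i,r_i)$. Then $w_i\gtrsim r_i$ on $B(x_i,Rr_i)$ for every fixed $R$.*

*Proof.* The function $w^{-(n-2)/2}$ is a positive supersolution of the conformal Laplacian. By the weak Harnack inequality, $w\lesssim r$ on every ball $B(x,Rr)$.

If the conclusion fails, point selection gives a leaf $(\xi,\varepsilon)$ with $d(\xi,x)\lesssim r$ and $\varepsilon\ll r$. Apply Proposition 6.1 at the radius $\min(r,c\,\varepsilon^{1-8/\beta})$. It gives either $r\lesssim\varepsilon$ or $\varepsilon^{1-16/\beta}\lesssim1$. Both are false. ∎

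### 6.2. The degree argument

We may assume $8\le\beta\le15$, that $n\ge27$, and that $M$ is not the conformal sphere. Suppose that (1.1) has no solution.

For $\theta$ in a compact subset of $(0,1]$, the solutions of (1.2) form a compact set, by the argument of Lemma 2.1. The same estimates hold along two homotopies:

- the right side is deformed through $\kappa w/(tw+\theta)$, $0\le t\le1$;
- the operator is deformed through $\sigma_k(t\hat A+(1-t)\sigma_1(\hat A)I)$, $0\le t\le1$.

These end at a subcritical Yamabe equation, whose degree is $-1$; see [LN1, proof of Theorem 1.5] or [CLL, §8]. So (1.2) has total degree $-1$, in the sense of [Li], for every $\theta>0$.

Fix a small $\eta>0$. Call a critical point $\xi$ of $w$ a *peak* if $\varepsilon=2w(\xi)\le r_0$ and
$$\big\|\varepsilon^{-1}w(\exp_\xi\varepsilon y)-\tfrac12(1+|y|^2)\big\|_{C^2(B_1)}\le\eta.$$

Consider peaks of solutions with $\theta_i\to0$. If $\varepsilon_i\not\to0$, then Corollary 6.2 bounds $w_i$ below and produces a solution of (1.1). So $\varepsilon_i\to0$. Corollary 6.2 and the Liouville theorem then show that $(\xi_i,\varepsilon_i)$ is a leaf.

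Hence there is $\theta_1>0$ such that, for $\theta\le\theta_1$, both inequalities in the definition of a peak are strict whenever they hold. Peaks are nondegenerate minima. Their number is therefore finite and locally constant on the set of solutions with $0<\theta\le\theta_1$.

By homotopy invariance, the degree $d_N$ of the solutions with exactly $N$ peaks does not depend on $\theta\in(0,\theta_1]$. Since $\sum_Nd_N=-1$, some $d_N$ is nonzero. So there are solutions with $\theta_i\to0$ and with exactly $N$ peaks.

Apply the construction of §3 to this sequence. The selection of leaves stops, because leaves are peaks. By Corollary 6.2 and the Liouville theorem, the root is thin and every thick location belongs to a leaf. So no further radii are marked, and Lemma 3.1(a) gives
$$\operatorname{Vol}(\hat g_i)\lesssim\sum_{\rm cells}z^n\lesssim1.$$
Theorem 1.3 now produces a solution of (1.1), a contradiction. ∎

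## References

- [B] S. Brendle, Convergence of the Yamabe flow in dimension 6 and higher, *Invent. Math.* 170 (2007).
- [BG] T. Branson, A. R. Gover, Variational status of a class of fully nonlinear curvature prescription problems, *Calc. Var. PDE* 32 (2008).
- [BM] E. Bierstone, P. Milman, Semianalytic and subanalytic sets, *Publ. Math. IHÉS* 67 (1988).
- [BW] S. Brendle, Y. Wang, A dimension descent scheme for the positive mass theorem in arbitrary dimension, preprint (2026).
- [C] S. Chen, Local estimates for some fully nonlinear elliptic equations, *IMRN* (2005).
- [CGS] L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, *CPAM* 42 (1989).
- [CGW1] C. Chen, Z. Gao, W. Wu, Existence and optimal compactness for the σ_k-Yamabe problem, arXiv:2612.29144.
- [CGW2] C. Chen, Z. Gao, W. Wu, Noncompactness for the σ_k-Yamabe problem, arXiv:2612.29985.
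- [CGY] S.-Y. A. Chang, M. Gursky, P. Yang, An a priori estimate for a fully nonlinear equation on four-manifolds, *J. Anal. Math.* 87 (2002).
- [CLL] B. Z. Chu, Y. Y. Li, Z. Li, Liouville theorems for conformally invariant fully nonlinear equations. I, arXiv:2311.07542.
- [CW] K.-S. Chou, X.-J. Wang, A variational theory of the Hessian equation, *CPAM* 54 (2001).
- [DLW] B. Deng, H. Lu, J. Wei, Blow-up phenomena for the σ_2-Yamabe equation, arXiv:2607.11067.
- [DLWY] Deng, Lu, Wei, Ye, Compactness for the σ_2-Yamabe problem in dimensions 5 ≤ n ≤ 26, arXiv:2612.38872.
- [F] P. Feehan, Resolution of singularities and geometric proofs of the Łojasiewicz inequalities, arXiv:1708.09775.
- [GV] M. Gursky, J. Viaclovsky, Prescribing symmetric functions of the eigenvalues of the Ricci tensor, *Ann. of Math.* 166 (2007).
- [GW1] P. Guan, G. Wang, Local estimates for a class of fully nonlinear equations arising from conformal geometry, *IMRN* (2003).
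- [GW2] P. Guan, G. Wang, A fully nonlinear conformal flow on locally conformally flat manifolds, *J. Reine Angew. Math.* 557 (2003).
- [H] Z.-C. Han, A Kazdan–Warner type identity for the σ_k curvature, *C. R. Math.* 342 (2006).
- [JXZ] T. Jin, J. Xiong, N. Zhou, Łojasiewicz–Simon inequalities near bubbling configurations for the Yamabe functional on bounded domains, arXiv:2608.30173.
- [L] D. Labutin, Potential estimates for a class of fully nonlinear elliptic equations, *Duke Math. J.* 111 (2002).
- [Li] Y. Y. Li, Degree theory for second order nonlinear elliptic operators and its applications, *Comm. PDE* 14 (1989).
- [LL1] A. Li, Y. Y. Li, On some conformally invariant fully nonlinear equations, *CPAM* 56 (2003).
- [LL2] A. Li, Y. Y. Li, On some conformally invariant fully nonlinear equations, II, *Acta Math.* 195 (2005).
- [LN1] Y. Y. Li, L. Nguyen, A compactness theorem for a fully nonlinear Yamabe problem under a lower Ricci curvature bound, *J. Funct. Anal.* 266 (2014).
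- [LN2] Y. Y. Li, L. Nguyen, Compactness of the solution set of the fully nonlinear Yamabe problem under a non-vanishing Weyl curvature condition in dimensions n ≥ 6, arXiv:2612.21209.
- [LP] J. Lee, T. Parker, The Yamabe problem, *Bull. AMS* 17 (1987).
- [MRS] A. Malchiodi, M. Rupflin, B. Sharp, Łojasiewicz inequalities near simple bubble trees, arXiv:2007.07017.
- [O] OpenAI, Path selection and an elliptic inequality on degenerating Ricci-flat trees, preprint (2026), github.com/openai/math.
- [S] O. Savin, Small perturbation solutions for elliptic equations, *Comm. PDE* 32 (2007).
- [STW] W. Sheng, N. Trudinger, X.-J. Wang, The Yamabe problem for higher order curvatures, *J. Differential Geom.* 77 (2007).
- [SY] R. Schoen, S.-T. Yau, Positive scalar curvature and minimal hypersurface singularities, arXiv:1704.05490.
- [T] N. Trudinger, Weak solutions of Hessian equations, *Comm. PDE* 22 (1997).
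- [TW1] N. Trudinger, X.-J. Wang, Hessian measures I, *Topol. Methods Nonlinear Anal.* 10 (1997).
- [TW2] N. Trudinger, X.-J. Wang, Hessian measures II, *Ann. of Math.* 150 (1999).
- [TW3] N. Trudinger, X.-J. Wang, The intermediate case of the Yamabe problem for higher order curvatures, *IMRN* (2010).
- [V1] J. Viaclovsky, Conformal geometry, contact geometry, and the calculus of variations, *Duke Math. J.* 101 (2000).
- [V2] J. Viaclovsky, Some fully nonlinear equations in conformal geometry, *AMS/IP Stud. Adv. Math.* 16 (2000).
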